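# Sharp bounds for clique coverings of complements of bounded-degree graphs and hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\vartheta(n,d,k)$ be the largest number of independent sets needed to cover the non-edges of an $n$-vertex $k$-uniform hypergraph of maximum degree at most $d$. Rödl and Sales proved $\vartheta(n,d,k)=O(d^{k/2}\log n)$. We prove the bound $O(d^2\log n)$ for every $k$, and show that the exponent $2$ is optimal for every $k\ge4$. For $n$ large in terms of $d$, we show that $\vartheta(n,d,k)=\Theta(d^2\log n/\log d)$ for every even $k$. This is new even for graphs, where it closes the gap between the bounds of Alon and of Eaton and Rödl. In the same range we determine the order of magnitude for balanced hypergraphs and the exponent of $d$ for every odd $k\ge5$. We also prove the Rödl–Sales conjecture on $k$-partite hypergraphs.

## 1. Introduction

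Let $G$ be a $k$-uniform hypergraph, or *$k$-graph*. A vertex set is *independent* if it contains no edge, and a *non-edge* is an independent $k$-set. Let $\vartheta(G)$ be the least number of independent sets such that every non-edge is contained in one of them. This is the clique covering number of the complement of $G$.

Write $\deg(T)$ for the number of edges containing $T$. We call $G$ *$d$-balanced* if $\deg(T)\le d^{(k-|T|)/(k-1)}$ whenever $1\le|T|\le k$. Let $\vartheta(n,d,k)$ be the maximum of $\vartheta(G)$ over $n$-vertex $k$-graphs of maximum degree at most $d$. Let $b(n,d,k)$ be the maximum over the $d$-balanced ones.

Throughout, $d,k\ge2$ and implied constants depend only on $k$. The symbol $O_d(1)$ denotes a quantity bounded in terms of $d$ and $k$.

### Previous results

Alon [1] proved $\vartheta(n,d,2)=O(d^2\log n)$. Eaton and Rödl [4] showed that this is tight up to a factor $\log d$. Rödl and Sales [7, Theorems 2.1 and 2.2] proved
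$$b(n,d,k)=O\big(d^{k/(k-1)}\log n\big),\qquad \vartheta(n,d,k)=O\big(d^{k/2}\log n\big)\quad(k\ge3).$$
For $n$ large in terms of $d$ and $k$, the lower bounds of [4, 7] read
$$\vartheta(n,d,k)\ge b(n,d,k)=\Omega\Big(\frac{d^{k/(k-1)}}{\log d}\log n\Big),\qquad \vartheta(n,d,k)=\Omega\Big(\frac{d^2}{\log d}\log n\Big)\quad(k\text{ even}).\tag{1}$$

To our knowledge these are the best known bounds; see [3, 6] for later related work. Rödl and Sales asked to close the gap as $n\to\infty$. They also conjectured that for $k$-partite $k$-graphs the limiting coefficient of $\log n$ is $O(d)$.

### New results

**Theorem 1.** For all $n\ge k$ we have $\vartheta(n,d,k)=O(d^2\log n)$. If $k\ge4$ and $n\ge kd^{3/2}$, then $\vartheta(n,d,k)=\Omega(d^2)$.

Thus for every $k\ge4$, the least $\alpha$ for which a bound $O(d^\alpha\log n)$ holds for all $n$ is $\alpha=2$.

**Theorem 2.** Let $n\ge n_0(d,k)$. Then

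- (a) $b(n,d,k)=\Theta\big(d^{k/(k-1)}\log n/\log d\big)$ for every $k\ge2$;
- (b) $\vartheta(n,d,k)=\Theta\big(d^{2}\log n/\log d\big)$ for every even $k\ge2$.

**Theorem 3.** Let $k\ge5$ be odd, $\gamma=2-\frac2{k-1}$ and $n\ge n_0(d,k)$. Then
$$\Omega\Big(\frac{d^{\gamma}}{\log d}\Big)\le\frac{\vartheta(n,d,k)}{\log n}\le O\big(d^{\gamma}\log^2d\big).$$

**Theorem 4.** Every $k$-partite $k$-graph $G$ with $n$ vertices and maximum degree at most $d$ satisfies $\vartheta(G)\le O(d\log n)+O_d(1)$, so the Rödl–Sales conjecture holds. For $k\ge4$ the additive term cannot be omitted: there are examples with $n=O(d)$ and $\vartheta(G)=\Omega(d^{3/2})$.

The lower bounds in Theorem 2 are (1). Everything else is proved below, using only the Lovász local lemma. The threshold $n_0(d,k)$ is very large, and we do not estimate it. For odd $k$ a polylogarithmic factor in $d$ remains undetermined, and we do not improve the bounds of [7] on $\vartheta(n,d,3)$.

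## 2. Tools

Two distinct vertices are *neighbours* if some edge contains both, and distances refer to this relation. For a vertex set $W$, let $\operatorname{cl}(W)$ be the set of vertices of $W$ that lie in no edge contained in $W$. This set is independent.

Suppose a random independent set contains each member of a family of $k$-sets with probability at least $p$. By the union bound, $O(p^{-1}\log n)$ independent sets then cover the family. We use this without further comment.

Consider finitely many bad events determined by independent variables, and write $E\sim E'$ if $E\neq E'$ share a variable. The local lemma [2, Lemma 5.1.1] says that all bad events can be avoided if there are $\theta_E\in[0,1)$ with
$$\Pr(E)\le\theta_E\prod_{E'\sim E}(1-\theta_{E'}).$$
Taking $\theta_E=2\Pr(E)$ gives the following form.

**(LL)** *Suppose each bad event depends on at most $s$ variables, and for each variable the bad events depending on it have total probability at most $1/(4s)$. Then all bad events can be avoided.*

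### 2.1 Hybrids

Let $H$ be a hypergraph whose edges have sizes between $r$ and $k$, where $r\geq 2$. Order each edge of size $r$ as $e=(e_1,\dots,e_r)$, and give it a label from a set $\Lambda$. Call two edges *separated* if no edge meets both. In particular, separated edges are disjoint.

A *hybrid* is a set $\{e^1_1,e^2_2,\dots,e^r_r\}$, where $e^1,\dots,e^r$ are $r$-edges with the same label, they are not all equal, and any two distinct ones are separated.

**Lemma 5.** The independent $r$-sets that are not hybrids can be covered by a number of independent sets bounded in terms of $k$, $|\Lambda|$ and the maximum degree of $H$.

*Proof.* By greedy colouring, refine the labels so that distinct $r$-edges with the same label are separated. Then colour the vertices so that neighbours get different colours and the colour of $v$ determines the set $\{(\text{label of }e,\,i):e_i=v\}$. Both steps use boundedly many labels and colours.

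For an independent $r$-set $S$, let $U$ be the union of the colour classes meeting $S$. There are boundedly many such sets $U$, and we use all the independent ones.

Suppose $U$ contains an edge $e$. The vertices of $e$ have distinct colours, so $|e|=r$ and $e$ has the same colours as $S$. The vertex of $S$ with the colour of $e_i$ is $e^i_i$ for some edge $e^i$ with the label of $e$. The $e^i$ are not all equal, since $S$ is independent. Hence $S$ is a hybrid. ∎

Several constructions may each use their own labelling, since we can apply Lemma 5 to the tuple of their labels. Permuting the positions in all edges in the same way does not change the family of hybrids.

### 2.2 Isolating one coordinate

The next lemma is the key to the upper bounds in Theorems 2 and 3. It is inspired by the use of first and last differences between sequences in the capacity theorems of Gargano, Körner and Vaccaro [5].

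Each of $N\ge2$ vertices $u$ has a random *seed* $\omega_u$, and the seeds are independent. A *message assignment* gives each vertex a vector $x_u\in\mathbb Z_Q^B$, where $Q\ge2$.

**Lemma 6.** Consider bad events, each determined by the seeds and messages of at most $D$ vertices, with each vertex involved in at most $D$ events. Suppose that for every fixed message assignment, each bad event has probability at most $(10BD)^{-4}$.

Then there are values of the seeds and a list of $O(\log N/\log Q+B^4)$ message assignments, called *rounds*, such that:

1. no bad event holds in any round;
2. for every set $U$ of at least two vertices and every $\beta\in[B]$, in some round the messages $x_u$, $u\in U$, agree outside coordinate $\beta$ but are not all equal.

*Proof.* Put $\eta=(10BD)^{-2}$. For a bad event $E$ and a nonempty interval $J\subseteq[B]$, let $f_{E,J}(\omega)$ be the probability of $E$ given the seeds $\omega$, when all message coordinates in $J$ are independent and uniform and all others are zero. Its expectation is at most $\eta^2$. By Markov's inequality,
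$$\Pr\big(f_{E,J}(\omega)>\eta\text{ for some }J\big)\le B^2\eta\le\frac1{4D^2}.$$
By (LL) we can fix the seeds so that $f_{E,J}(\omega)\le\eta$ for all $E$ and $J$.

Let $m=\big\lceil\sqrt{2\log_Q(6N^2)}\,\big\rceil$. For each vertex $u$ independently, choose $y_u:\mathbb Z^2\to\mathbb Z_Q$ to be uniformly random on $[m]^2$ and zero elsewhere. Put $p_\beta=(\beta,\beta^2)$. For every $z\in\mathbb Z^2$ such that $J_z=\{\beta\in[B]:z+p_\beta\in[m]^2\}$ is nonempty, define a round by
$$x_u(\beta)=y_u(z+p_\beta).$$
There are at most $(m+B)(m+B^2)=O(m^2+B^4)$ rounds.

Each $J_z$ is an interval, so the event that $E$ holds in round $z$ has probability at most $\eta$. This event depends on at most $BD$ variables, and each variable affects at most $BD$ such events. Give these events $\theta=2\eta$.

We also forbid the events $y_u=y_v$ for $u\ne v$. Each has probability $Q^{-m^2}$ and depends on $2m^2$ variables. Give them $\theta=1/(4N^2)$, so that the product of $1-\theta$ over all of them is at least $3/4$. The local lemma applies, because
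$$2\eta\cdot\tfrac34(1-2\eta B^2D^2)\ge\eta$$
and
$$\frac1{4N^2}\cdot\tfrac34(1-2\eta BD)^{2m^2}\ge\frac{2^{-m^2/2}}{6N^2}\ge Q^{-m^2}.$$
So we may assume that assertion 1 holds and that the $y_u$ are distinct.

For assertion 2, let $\Delta\subseteq[m]^2$ be the nonempty set of points at which the $y_u$, $u\in U$, do not all agree. The linear functional $\psi(a,b)=2\beta a-b$ satisfies $\psi(p_{\beta'})=\beta^2-(\beta'-\beta)^2$. Choose $\delta\in\Delta$ minimising $\psi$, and put $z=\delta-p_\beta$. Then $z+p_\beta\in\Delta$. For $\beta'\ne\beta$ we have $\psi(z+p_{\beta'})<\psi(\delta)$, so $z+p_{\beta'}\notin\Delta$. Round $z$ is therefore as required. ∎

## 3. Proof of Theorem 1

Let $G$ be a $k$-graph of maximum degree at most $d$. For $1\le|A|<k$ put
$$w_A=\deg(A)^{1/(k-|A|)},$$
and let $w(S)$ be the maximum of $w_A$ over such subsets $A\subseteq S$. Note that $w(S)\le d^{1/(k-|S|)}$ if $|S|<k$.

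Part (a) of the next lemma is the sampling argument of [1, 7].

**Lemma 7.** Let $t\ge1$.

(a) Some random independent set contains every non-edge $S$ with $w(S)\le t$ with probability $\Omega(t^{-k})$.

(b) Some random independent set $I$ has the following property. Let $S$ be a non-edge, and let $A\subset S$ satisfy $w_A=w(S)\ge t$ and $w(S\setminus A)\le t$. If exactly $j$ vertices of $S\setminus A$ have no neighbour in $A$, then
$$\Pr(S\subseteq I)=\Omega\big(d^{-2}(w_A/t)^j\big).$$

*Proof.* Let $\varepsilon>0$ be small in terms of $k$.

(a) Put each vertex in $W$ independently with probability $\varepsilon/t$. Given $S\subseteq W$, the expected number of edges inside $W$ that meet $S$ is at most
$$\sum_{\emptyset\ne T\subsetneq S}\deg(T)(\varepsilon/t)^{k-|T|}\le2^k\varepsilon.\tag{2}$$
So $\operatorname{cl}(W)$ works.

(b) *Select* each set $A'$ with $1\le|A'|<k$ independently with probability $\varepsilon\deg(A')/d^2$. A given vertex lies in a selected set with probability $O(\varepsilon/d)$.

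Give the vertices independent uniform values $\xi_v\in[0,1]$. *Retain* $v$ if $\xi_v\le\varepsilon/t$ and, in addition, $\xi_v\le\varepsilon/w_{A'}$ for every selected $A'$ containing a neighbour of $v$. Let $W$ be the union of the selected sets and the retained vertices, and put $I=\operatorname{cl}(W)$.

Condition on the following event: $A$ is selected, $\xi_v\le\varepsilon/w_A$ for the vertices of $S\setminus A$ with a neighbour in $A$, and $\xi_v\le\varepsilon/t$ for the other $j$. Since $\deg(A)=w_A^{k-|A|}$, this event has probability $\Omega(d^{-2}(w_A/t)^j)$.

With conditional probability $1-O(\varepsilon)$, no other selected set contains any of the $O(d)$ vertices within distance one of $S$. In that case $S\subseteq W$. Moreover, if an edge $g\subseteq W$ meets $S$, then every $v\in g\setminus S$ is retained. Hence one of the following holds:

- $g$ meets $A$, and $\xi_v\le\varepsilon/w(S)$ for all $v\in g\setminus S$;
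- $g\cap S\subseteq S\setminus A$, and $\xi_v\le\varepsilon/t$ for all $v\in g\setminus S$.

As in (2), and using $w(S\setminus A)\le t$, the probability that some edge meeting $S$ satisfies one of these conditions is $O(\varepsilon)$. So $S\subseteq I$ with conditional probability at least $1/2$. ∎

**Upper bound.** Take $t=d^{2/k}$. Lemma 7(a) covers the non-edges with $w(S)\le t$ by $O(d^2\log n)$ sets. If $w(S)=w_A>t$, then $|A|>k/2$, so $w(S\setminus A)\le d^{1/|A|}\le t$. Lemma 7(b) covers these non-edges by $O(d^2\log n)$ further sets.

**Lower bound.** Let $k\ge4$, $m=\lfloor d/2\rfloor$ and $y=\lfloor\sqrt{d/2}\rfloor$. Take disjoint sets $A_i,Y_i,Y_i'$ for $i\in[m]$, with $|A_i|=k-2$ and $|Y_i|=|Y_i'|=y$. For each $i<j$, add one edge inside $A_i\cup A_j$. This is possible because $2(k-2)\ge k$. Also add $A_i\cup T$ for every pair $T$ inside $Y_i$ or inside $Y_i'$.

The maximum degree is at most $m+y^2\le d$. There are at most $kd^{3/2}$ vertices, and we pad with isolated vertices. The $my^2=\Omega(d^2)$ sets $A_i\cup\{v,v'\}$ with $v\in Y_i$ and $v'\in Y_i'$ are non-edges. The union of any two of them contains an edge, so they require distinct independent sets. ∎

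## 4. Saving the logarithm

**Proposition 8.** Let $2\le r\le k$, and let $q\ge2$ be an integer. Let $H$ be a hypergraph on $N\ge2$ vertices whose edges have sizes between $r$ and $k$. Suppose that for $1\le i<r\le j\le k$, every $i$-set lies in at most $q^{j-i}$ edges of size $j$. Then the independent $r$-sets of $H$ can be covered by
$$O\big(q^r\log N/\log q\big)+O_q(1)$$
independent sets.

For graphs the idea is as follows. Each colour class owns $Q$ sets. A vertex belongs to all sets of its colour except certain *holes*, and its neighbours are placed in these holes. If the messages of $u$ and $u'$ differ in just one coordinate, exactly one hole moves, and the neighbour of $u'$ sitting in that hole meets $u$. A coordinate carries $\log Q$ bits, so about $\log N/\log Q$ rounds suffice.

*Proof.* We may delete every edge that properly contains another edge. Order the $r$-edges, and write $e^-=\{e_1,\dots,e_{r-1}\}$. It suffices to construct a labelling with $O_q(1)$ labels and to cover the hybrids with $e^1\ne e^r$. Indeed, we can then repeat the construction with each of the positions $2,\dots,r$ placed last, and apply Lemma 5.

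Let $K$ be a large integer depending only on $k$. The implied constants in the probability estimates below do not depend on $K$. Set
$$B=q^{r-1},\quad M=Kq,\quad R=\lceil K\log q\rceil,\quad L=\lceil M/R\rceil,\quad Q=KL.$$
Give each $r$-edge a *direction* $\beta(e)\in[B]$, so that edges with the same first vertex have distinct directions.

**Step 1: one trial.** Each vertex $u$ chooses, independently and uniformly, a colour $c(u)\in[M]$, a map $\pi_u:[B]\to[L]$ and a vector $o_u\in\mathbb Z_Q^L$. Given a message $x_u\in\mathbb Z_Q^B$, the *holes* of $u$ are
$$\sigma_u(i)=o_u(i)+\sum_{\beta:\,\pi_u(\beta)=i}x_u(\beta)\qquad(i\in[L]).$$
For fixed messages, all the values $c(u)$, $\pi_u(\beta)$ and $\sigma_u(i)$ are independent and uniform.

The *home* and the *seat* of an $r$-edge $e$ are
$$h(e)=(c(e_1),\dots,c(e_{r-1})),\qquad s(e)=\sigma_{e_1}\big(\pi_{e_1}(\beta(e))\big).$$
For $h\in[M]^{r-1}$, let $U_h$ be the set of vertices whose colour occurs in $h$.

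A *conflict* is a pair $(g,\mathcal C)$, where $g$ is an edge and $\mathcal C$ is a nonempty set of $r$-edges, such that:

- the members of $\mathcal C$ have a common home $h$ and a common seat;
- their last vertices are distinct and lie in $g$, and all other vertices of $g$ lie in $U_h$;
- $(g,\mathcal C)$ is not of the form $(e,\{e\})$.

Its *weight* is $(2/R)^{|\mathcal C|-1}$. Call the trial *good* for an $r$-edge $e$ if:

- (i) the entries of $h(e)$ are distinct, and $e^-\subseteq\operatorname{cl}(U_{h(e)})$;
- (ii) $s(e)\ne\sigma_{e_1}(i)$ for all $i\ne\pi_{e_1}(\beta(e))$;
- (iii) the conflicts with $e\in\mathcal C$ have total weight at most $1/(4k)$.

**Step 2: for fixed messages, a trial is good for $e$ with probability $1-O(1/K)$.**

The entries of $h(e)$ are distinct with probability $1-O(1/M)$. Condition on the colours of $e^-$. There are $O(q^{j-i})$ edges of size $j$ meeting $e^-$ in exactly $i\ge1$ vertices, and each lies in $U_{h(e)}$ with probability at most $(k/M)^{j-i}$. Since $j>i$, condition (i) fails with probability $O(1/K)$. Condition (ii) fails with probability at most $L/Q=1/K$.

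For (iii), consider a candidate conflict $(g,\{e,f_2,\dots,f_p\})$. Here $p\le k$, and the last vertices of $e,f_2,\dots,f_p$ are distinct and lie in $g$. Let $\nu$ be the number of vertices of $g\cup f_2\cup\dots\cup f_p$ outside $e$. We have $\nu\ge1$, because $(e,\{e\})$ is excluded.

There are $O(q^\nu)$ candidates with a given $\nu$. To see this, start from $e$ and choose $g,f_2,\dots,f_p$ in turn. Each meets the union of its predecessors. An edge adding no new vertex has $O(1)$ choices. An edge adding $a\ge1$ new vertices meets that union in at most $r-1$ vertices, so it has $O(q^a)$ choices. For $g$, this uses that no edge properly contains $e$.

For a candidate to be a conflict, at least $\nu-(p-1)$ specified vertices outside $e$ must lie in $U_{h(e)}$. This has probability $O(M^{-(\nu-p+1)})$.

Independently, the $p$ seats must agree. Expose them one at a time. Each edge uses a fresh value $\pi_u(\beta)$, so it uses an already exposed hole with probability at most $k/L$. Otherwise its seat is uniform. Hence the seats agree with probability $O(L^{-(p-1)})$.

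Since $RL\ge M$, the expected weight contributed by a candidate is $O(M^{-\nu})$. The expected total weight is therefore $O\big(\sum_{\nu\ge1}(q/M)^\nu\big)=O(1/K)$. Markov's inequality finishes Step 2.

**Step 3: fixing seeds and rounds.** Run $R$ independent trials with the same messages. The seed of a vertex consists of its choices in all trials. The bad event for $e$ is that fewer than $R/2$ trials are good for $e$. Its probability is at most $2^R\,O(1/K)^{R/2}\le2^{-R}$.

This event depends only on vertices within distance two of $e$. So for large $K$, Lemma 6 applies with $D=q^{O(1)}$. Fix the resulting seeds and rounds. Since $\log Q=\Omega(\log q)$, there are $O(\log N/\log q)+O_q(1)$ rounds.

**Step 4: the independent sets.** Fix a round. Let each $r$-edge independently *pick* one of its good trials uniformly at random. A conflict $(g,\mathcal C)$ of trial $\rho$ is *realised* if all members of $\mathcal C$ pick $\rho$.

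For $e\in\mathcal C$, the probability of this is at most $\Pr(e\text{ picks }\rho)$ times the weight of the conflict. By (iii), the events involving a given $e$ have total probability at most $1/(4k)$. Each depends on at most $k$ picks. By (LL) we can fix the picks so that no conflict is realised.

For each trial $\rho$, each $h\in[M]^{r-1}$ and each $s\in\mathbb Z_Q$, let $I(\rho,h,s)$ consist of the following vertices, computed in trial $\rho$:

- *hosts*: the vertices of $\operatorname{cl}(U_h)$, except those of colour $h_1$ that have a hole equal to $s$;
- *guests*: the last vertices of the $r$-edges that picked $\rho$ and have home $h$ and seat $s$.

Suppose this set contains an edge $g$. The hosts form an independent set, so some vertices of $g$ are not hosts. For each of them choose an $r$-edge that makes it a guest, and let $\mathcal C$ be the set of these edges. No conflict is realised, so $(g,\mathcal C)=(e,\{e\})$ for some $e$. Then $e_1$ is a host, although it has colour $h_1$ and a hole equal to $s$. This is a contradiction.

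Thus each round gives $RM^{r-1}Q=O(q^r)$ independent sets.

**Step 5: covering the hybrids.** Label $e$ by $\beta(e)$, the seeds of $e_1,\dots,e_{r-1}$, and the set of trials in which (i) holds for $e$. This label does not depend on the round, and it takes $O_q(1)$ values.

Take a hybrid with $e^1\ne e^r$, and let $\beta$ be the common direction of its edges. The vertices $u=e^1_1$ and $u'=e^r_1$ are distinct and have equal seeds. Choose a round in which $x_u$ and $x_{u'}$ differ exactly in coordinate $\beta$. Let $\rho$ be the trial picked by $e^r$ in this round, and let $h$ and $s$ be its home and seat there. Then $e^r_r$ is a guest of $I(\rho,h,s)$.

Since the labels are equal, every $e^i$ has home $h$ and satisfies (i) in trial $\rho$. So $e^i_i\in\operatorname{cl}(U_h)$ for $i<r$. For $1<i<r$ this vertex has colour $h_i\ne h_1$, and is therefore a host.

It remains to consider $u$. Put $i_0=\pi_u(\beta)=\pi_{u'}(\beta)$. Then $\sigma_u(i_0)\ne\sigma_{u'}(i_0)=s$. For $i\ne i_0$ we have $\sigma_u(i)=\sigma_{u'}(i)\ne s$, by (ii) for $e^r$. So $u$ is a host as well, and the hybrid lies in $I(\rho,h,s)$. ∎

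### Proof of Theorem 2

The lower bounds are (1). For the upper bound in (a), apply Proposition 8 with $r=k$ and $q=\lceil d^{1/(k-1)}\rceil$. This also gives (b) for $k=2$.

Now let $k=2\ell\ge4$, and let $G$ have maximum degree at most $d$. By Lemma 5 with a single label, it suffices to cover the hybrids $S$. Put
$$t_0=d^{1/(\ell+1)}<t_1=d^{2/(k+1)}.$$
Lemma 7(a) covers the hybrids with $w(S)\le t_1$ by $O(d^{2k/(k+1)}\log n)$ sets.

Otherwise $w(S)=w_A>t_1$ for some $A\subset S$, and this forces $|A|\ge\ell$. Since $\deg(A)>0$, the set $A$ lies in just one of the separated edges defining $S$. Hence some vertex of $S\setminus A$ has no neighbour in $A$. Lemma 7(b) covers all such hybrids with $w(S\setminus A)\le t_0$ by $O(d^2(t_0/t_1)\log n)$ sets.

Both bounds so far save a power of $d$ over $d^2\log n$. In the remaining case $w(S\setminus A)>t_0$. This forces $|A|=|S\setminus A|=\ell$, and both sets have degree greater than $t_0^\ell\ge\sqrt d$.

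Call an $\ell$-set *rich* if its degree is at least $\sqrt d$. Each vertex lies in $O(\sqrt d)$ rich sets. Form a hypergraph $H$ whose vertices are the rich sets. Its edges are the families of rich sets that form an inclusion-minimal cover of some edge of $G$. These have sizes between $2$ and $k$.

A rich set $A$ lies in at most $d$ edges of $H$ of size two, since for such an edge $\{A,A'\}$ the set $A\cup A'$ is an edge of $G$. For $j\ge3$ it lies in $O(d\cdot d^{(j-1)/2})=O(d^{j-1})$ edges of size $j$: choose an edge of $G$ meeting $A$, and then $j-1$ rich sets meeting that edge.

So Proposition 8 applies to $H$ with $r=2$, $q=\Theta(d)$ and $N\le n^\ell$. The union of an independent set of $H$ is independent in $G$. For each remaining hybrid, $\{A,S\setminus A\}$ is an independent pair of $H$. These hybrids are therefore covered by $O(d^2\log n/\log d)+O_d(1)$ sets. ∎

## 5. Proof of Theorem 3

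Let $k=2\ell+1$ with $\ell\ge2$, and put $t=d^{1/\ell}$. Then $d^\gamma=d^2/t\ge d^{3/2}$.

### 5.1 The lower bound

Let $m=\lfloor d/2\rfloor$ and $y=\max\{\ell,\lfloor(d/2)^{1/\ell}\rfloor\}$. Take disjoint sets $A_i,Y_i$ for $i\in[m]$, with $|A_i|=\ell+1$ and $|Y_i|=y$. Add one edge inside $A_i\cup A_j$ for each $i<j$, and add $A_i\cup T$ for every $\ell$-set $T\subseteq Y_i$. The maximum degree is at most $m+\binom y\ell\le d$.

Call the $(k-1)$-sets $A_i\cup T$ with $T\subseteq Y_i$ and $|T|=\ell-1$ *special*. There are $F=m\binom y{\ell-1}=\Theta(d^\gamma)$ special sets, and the union of any two contains an edge.

For large $n$, let $G$ consist of $N\ge\sqrt n$ disjoint copies of this hypergraph, together with isolated vertices. Suppose $I_1,\dots,I_\tau$ are independent sets covering its non-edges. Each $I_j$ contains at most one special set from each copy. So copy $p$ has a special set $X_p$ for which $J_p=\{j:X_p\subseteq I_j\}$ has size at most $\tau/F$. Choose $v_p$ so that $X_p\cup\{v_p\}$ is an edge.

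For $p\ne p'$, some $I_j$ contains the non-edge $X_p\cup\{v_{p'}\}$, and then $j\in J_p\setminus J_{p'}$. Thus the sets $J_p$ are distinct, and
$$N\le\sum_{i\le\tau/F}\binom\tau i\le(eF)^{\tau/F}.$$
This gives $\tau=\Omega(d^\gamma\log n/\log d)$.

### 5.2 The upper bound: light hybrids

Let $G$ have maximum degree at most $d$, and order its edges. By Lemma 5 it suffices to cover the hybrids of a labelling with $O_d(1)$ labels. As before, $K$ is a large constant depending only on $k$, and the implied constants in counting and probability estimates do not depend on it.

Call a set $T$ *heavy* if $|T|\ge\ell+1$ and $\deg(T)>d/t$. Call a set *light* if it has no heavy subset.

An *obstruction* is a set of distinct edges $f_1,\dots,f_j$ having light proper subsets $X_i\subsetneq f_i$ that form a minimal cover of some edge $g$. Necessarily $2\le j\le k$. Each edge lies in $O(d^j)$ obstructions of size $j$.

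For $j=2$ this count improves to $O(d^2/t)$. Indeed, fix $f_1$ and $X_1$. If $|g\cap X_1|\ge\ell+1$, there are $O(d/t)$ choices of $g$ and then $O(d)$ choices of $f_2$. Otherwise $g\setminus X_1$ is a subset of the light set $X_2$ of size at least $\ell+1$. Then there are $O(d)$ choices of $g$ and at most $d/t$ choices of $f_2$.

Colour the edges independently and uniformly with $\lceil Kd^2/t\rceil$ colours. Since $d^2/t\ge d^{3/2}$, the expected number of monochromatic obstructions containing a given edge is $O(1/K)$. By (LL), some colouring has no monochromatic obstruction. Use these colours as labels.

Fix a colour, and let each edge of that colour independently choose a uniformly random light proper subset. The union of the chosen sets is independent. It contains any given light hybrid of that colour with probability at least $2^{-k^2}$. Hence all light hybrids are covered by $O(d^\gamma\log n)$ sets.

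### 5.3 The upper bound: hybrids with a heavy subset

A heavy subset of a hybrid lies in just one of its defining edges. We may assume that it contains $e^1_1$, since the construction can be repeated with each position placed first.

We will cut edges into a large part and a tail, and place the two parts in random cells. Flipping one message bit will move the tail to the original cell of the large part.

**Splits and cores.** A *split* is a pair $(e,X)$, where $e$ is an edge, $X\subsetneq e$, and some heavy subset of $X$ contains $e_1$. Its *tail* is $e\setminus X$, which has at most $\ell$ vertices. Put
$$w=\max\{t,w(X)\},\qquad \mu=\max_{\emptyset\ne A\subseteq X}\deg(A)\,w^{|A|-k}.$$
The *core* of the split is a set $A$ attaining this maximum, with ties broken by a fixed rule on positions.

If $w>t$, then $\mu=1$. If $w=t$, the heavy subset shows that $1/t<\mu\le1$. Sets of size at most $\ell$ contribute at most $dt^{-\ell-1}=1/t$ to the maximum, so $|A|\ge\ell+1$. Every nonempty $T\subseteq X$ has $\deg(T)\le\mu w^{k-|T|}$. It follows that
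$$\deg(T)\le\mu d\ \text{ if }|T|\ge\ell+1,\qquad \deg(T)\le\frac{\deg(A)}w\le\frac dt\ \text{ if }|T|>|A|.\tag{3}$$

Divide the splits into *classes* according to the positions of $X$ and $A$ in $e$ and the values $\lfloor\log_2w\rfloor$ and $\lfloor\log_2\mu\rfloor$. Since $w\le d$, and either $w=t$ or $\mu=1$, there are $O(\log d)$ classes.

Fix a class. Each edge has at most one split in it. From now on $w$ and $\mu$ denote their maxima over the class, and $a$ denotes the size of its cores. Set
$$M=\lceil Kw\rceil,\qquad P=\lceil K^{k+1}d^2/t\rceil.$$

**Bundles.** Each vertex $u$ independently chooses a uniformly random colouring $c_u$ of its neighbours with $M$ colours. Two splits of the class belong to the same *bundle* if they have the same first vertex $u$, the same core $A$, and the same colour under $c_u$ at each position of $X\setminus(A\cup\{u\})$.

The sets $X$ are the *members* of the bundle, and its *vertices* are the vertices of its members. A vertex outside $X$ can lie in the bundle of $(e,X)$ only if it repeats a colour used on $X$. Therefore
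$$\Pr\big(j\text{ given vertices outside }X\text{ lie in the bundle of }(e,X)\big)\le(k/M)^j.\tag{4}$$

Let $\lambda(U)$ be the number of bundles having a member that contains $U$.

**Claim.** For all colourings, every split $(e,X)$ of the class and each $Z\in\{X,e\setminus X\}$,
$$\sum_{g\in G:\ g\cap Z\ne\emptyset}\lambda(g\setminus Z)=O(K^kd^2/t).$$

*Proof.* Put $U=g\setminus Z$, and fix a nonempty $U_1\subseteq U$. We count the bundles that have a member $X'\supseteq U$ and whose core meets $U$ exactly in $U_1$.

Every core has degree $\Omega(\mu w^{k-a})$. So $O(\deg(U_1)/(\mu w^{k-a}))$ cores contain $U_1$. Fix the core and its ordering, and the positions occupied by the vertices of $U\setminus U_1$. At most $k-1-a-|U\setminus U_1|$ positions of $X'$ remain.

To determine the bundle, it suffices to specify a colour at each remaining position other than position $1$, and the first vertex itself if position $1$ remains. There are only $O(t)=O(M)$ choices for the first vertex. Indeed, a heavy subset of $X'$ containing it meets the core, because $|X'|\le2\ell$, and any vertex forms a pair of degree greater than $d/t$ with at most $kt$ others. Since $w\geq t$, the number of bundles in question is
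$$O\Big(\frac{K^k\deg(U_1)}{\mu\,t^{1+|U\setminus U_1|}}\Big).\tag{5}$$

Suppose first that $|U|\ge\ell+1$. Then $U$ meets the core of any member containing it. If $U_1\ne U$, then (5) is $O(K^kd/t)$ because $\mu t>1$. If $U_1=U$ and such a member exists, the same bound follows from (3). The $O(d)$ edges $g$ of this kind contribute $O(K^kd^2/t)$.

Otherwise $Z=X$ and $|g\cap X|\ge\ell+1$. By (3) there are $O(\mu d)$ such edges $g$. For each of them, (5) gives $O(K^kd/(\mu t))$ bundles whose core meets $U$. These also contribute $O(K^kd^2/t)$.

Finally, a bundle whose core misses $U$ requires $|U|\le k-1-a$, that is, $|g\cap X|>a$. By (3) there are $O(d/t)$ such edges $g$, and always $\lambda(U)\le d$. This proves the claim. ∎

**One trial.** Give each edge a direction $\beta(e)\in[d]$, distinct for edges with the same first vertex. Messages lie in $\mathbb Z_2^d$, and $\mathbf 1_\beta$ denotes the $\beta$-th unit vector.

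Choose the colourings $c_u$. Then for each bundle $\mathcal B$ choose an independent uniformly random function $\phi_{\mathcal B}:\mathbb Z_2^d\to[P]$. With $u$ the first vertex of the splits in $\mathcal B$:

- place $\mathcal B$ in cell $\phi_{\mathcal B}(x_u)$;
- for each split $(e,X)$ in $\mathcal B$, place its tail in cell $\phi_{\mathcal B}(x_u+\mathbf 1_{\beta(e)})$.

Call the bundles and the tails *items*, with the tails of different splits counted separately. Given the messages and colourings, the items receive independent uniform cells. Each vertex lies in at most $d$ items.

Let $W_s$ be the set of vertices of the bundles in cell $s$, and let $W'_s\supseteq W_s$ be the set of vertices of all items in cell $s$. Put
$$I_s=\operatorname{cl}(W_s)\cup\operatorname{cl}(W_s').$$
An edge inside $I_s\subseteq W_s'$ would avoid $\operatorname{cl}(W_s')$ and so lie in $\operatorname{cl}(W_s)$, which is impossible. Hence $I_s$ is independent.

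Consider a split $(e,X)$ whose bundle is in cell $s$ and whose tail is in cell $s'$. It *succeeds* if $X\subseteq\operatorname{cl}(W_s)$ and $e\setminus X\subseteq\operatorname{cl}(W'_{s'})$. We show that, for fixed messages, it fails with probability $O(1/K)$.

Let $Z$ be $X$ or the tail. Its *own item* is the bundle or the tail, respectively. If the inclusion for $Z$ fails, then some edge $g$ meeting $Z$ lies in $W_s$ or $W'_{s'}$, respectively. Two tails cannot cover an edge. So one of the following occurs in the cell of the own item.

1. Two other items meet $g$. Summing over $g$, this has probability $O(d^3/P^2)$.
2. $Z=X$, and $g$ lies in the own bundle. By (4) and $\deg(T)\le w^{k-|T|}$ for $T\subseteq X$, this has probability $O(1/K)$.
3. Another item is a bundle with a member containing $g\setminus Z$. By the Claim, this has probability $O(K^kd^2/(tP))$.
4. Another item is a bundle $\mathcal B'$ with a member $X'$ meeting $g$, and some vertex of $g\setminus(Z\cup X')$ lies in $\mathcal B'$ or, when $Z=X$, in the own bundle. There are $O(d^2)$ choices of $g$ and of the split giving $X'$. By (4), this has probability $O(d^2/(MP))$.

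Since $P\ge Kd^{3/2}$ and $M\ge Kt$, all four probabilities are $O(1/K)$.

**Completing the cover.** For every class, run $R=\lceil K\log d\rceil$ independent trials, all with the same messages. The seed of $u$ consists of all its colourings and the functions of all bundles with first vertex $u$.

The bad event for a split is that it fails in at least $R/k$ trials. Its probability is at most $2^R\,O(1/K)^{R/k}\le2^{-R}$. It depends only on vertices within distance two of its edge. So Lemma 6 applies with $B=d$, $Q=2$ and $D=d^{O(1)}$.

Fix the resulting seeds and rounds. Take the sets $I_s$ for all rounds, classes, trials and cells. Their number is
$$O(d^\gamma\log^2d\,\log n)+O_d(1).$$

Label each edge $e$ by the following data, indexed by positions:

- the direction $\beta(e)$;
- the degrees of all nonempty subsets of $e$;
- for each split of $e$ and each trial, the function $\phi_{\mathcal B}$ of its bundle.

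There are $O_d(1)$ labels.

Consider a hybrid with a heavy subset containing $e^1_1$, and let $\beta$ be the common direction of its edges. The first vertices $e^i_1$ are not all equal. Choose a round in which their messages agree outside coordinate $\beta$ but are not all equal. Let $x$ be the message of $e^1_1$, and put
$$J=\{i:e^i_1\text{ has message }x\},\qquad X^i=\{e^i_j:j\in J\}.$$

Then $J\ne[k]$. Also $J$ contains every position $i$ of the heavy subset, because $e^i=e^1$ for those positions. Since the labels are equal, the pairs $(e^i,X^i)$ are splits of the same class. Each fails in fewer than $R/k$ trials, so in some trial they all succeed. In that trial their bundles have the same function $\phi$.

For $i\in J$, the vertex $e^i_i$ lies in $X^i$, whose bundle is in cell $\phi(x)$. For $i\notin J$, the message of $e^i_1$ is $x+\mathbf 1_\beta$, and $e^i_i$ lies in the tail of $(e^i,X^i)$. That tail is in cell $\phi(x+\mathbf 1_\beta+\mathbf 1_\beta)=\phi(x)$. So the hybrid lies in $I_{\phi(x)}$.

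Together with Section 5.2 and Lemma 5, this proves Theorem 3. ∎

## 6. Proof of Theorem 4

Let $V_1,\dots,V_k$ be the parts, order each edge accordingly, and apply Lemma 5 with a single label. Every hybrid has one vertex in each part. It also contains two vertices $u\in V_i$ and $v\in V_j$, with $i\ne j$, that are not neighbours.

Fix $i$ and $j$. Choose $U\subseteq V_i$ by including each vertex independently with probability $1/(2d)$. Let $I$ consist of $U$, the vertices of $V_j$ with no neighbour in $U$, and all the other parts. This set is independent.

The vertex $v$ has at most $d$ neighbours in $V_i$, and $u$ is not among them. So $I$ contains the hybrid with probability at least $1/(4d)$. Summing over $i$ and $j$ gives $\vartheta(G)\le O(d\log n)+O_d(1)$.

For the example, let $k\ge4$, let $d\geq3$ and put $q=\lfloor\sqrt{d/3}\rfloor$. Let each part be a copy of $[q]^2$, whose elements we write as $zx$. Let $[p_1,p_2,p_3,p_4]$ denote the $k$-set with $p_i$ in part $i$ for $i\le3$ and with $p_4$ in each remaining part. The edges are all sets of the forms
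$$[zx,zx,z'y,z'y]\ \ (z\ne z'),\qquad [zx,zx',zy,zy]\ \ (x\ne x'),\qquad [zx,zx,zy,zy']\ \ (y\ne y').$$

Each form has four parameters, and a vertex fixes two of them. So the maximum degree is at most $3q^2\le d$. The $q^3$ sets $[zx,zx,zy,zy]$ are non-edges, and the union of any two contains an edge. Hence $\vartheta(G)\ge q^3=\Omega(d^{3/2})$, while $n=kq^2=O(d)$. ∎
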